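\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\supp}{supp}

\title{Renegotiation-Proofness with Imperfect Monitoring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Two patient players interact repeatedly, observe only a public signal of each other's behavior, and can renegotiate. We characterize their weakly renegotiation-proof payoffs for every bounded stage game and every public monitoring structure, allowing for an irreducible public state. Up to boundary points, these are the limit perfect public equilibrium payoffs that also lie in two further sets. Each set comes from an undiscounted incentive problem in which one player can only be rewarded and the other only penalized. For repeated games we determine the limit set exactly. Patience does not make up for noise: poor monitoring can rule out all cooperation even where the folk theorem holds. In the uniform quadratic model of Crawford and Sobel (1982), with a Receiver who never learns the state, the smallest renegotiation-proof loss is asymptotic to $b^{3/2}/3$ as the bias $b$ vanishes. Approximate efficiency is impossible when the bias is small and possible when it is large.
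\end{abstract}

\section{Introduction}

A minister who relies on an official for advice rarely finds out what the official knew. Business partners see their joint output, but not each other's effort. In relationships like these, good behavior has to be sustained by continuation play that responds to imperfect evidence. The parties are also free to talk, and they are unlikely to go through with a continuation if their own arrangement contains another one that both prefer. What can they achieve?

Each of these two difficulties is well understood in isolation. Fudenberg and Levine (1994) characterize the perfect public equilibrium (PPE) payoffs of patient players who cannot renegotiate. Farrell and Maskin (1989) characterize weakly renegotiation-proof (WRP) payoffs when everything is observed, including mixed actions. Kivinen and Kuzmics (2025) bring the second theory to repeated cheap talk, and show that renegotiation keeps the Receiver away from his best payoff. Their characterization assumes that whole stage strategies are observed. When only the realized state, message and action are observed, they obtain sufficient conditions in pure strategies, and otherwise pass to an approximate solution concept. They leave persistent states for future work, and do not treat a Receiver who never learns the state.

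This paper solves the combined problem for two players. Our main result (Theorem \ref{thm:main}) is that the WRP payoffs of patient players are, up to boundary points,
\[
V=Q\cap \overline{K}_1\cap \overline{K}_2 .
\]
Here $Q$ is the set of Fudenberg and Levine. The set $K_i$ consists of the equilibrium payoffs of the one-shot games obtained by adding signal-contingent \emph{rewards} for player $i$ and signal-contingent \emph{penalties} for the opponent. The result makes no assumption on the informativeness of the signal. It allows infinite action spaces, private information within each period, and a persistent public state. For repeated games we also settle the boundary and identify the limit set exactly (Theorem \ref{thm:exact}). The general construction uses public randomization. This can be dropped for atomless signals and for full-rank product monitoring, which includes the usual case of observed actions (Theorem \ref{thm:nopr}), but it cannot always be dropped.

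The sets $K_i$ have a simple interpretation. In a WRP equilibrium the worst continuation for one player is the best for the other. At that point the first player has nothing left to lose, and must be paid the rent of an agent with limited liability. The second has nothing left to gain, and can be disciplined only by losses. Neither cost vanishes as the players become patient. The theorem says that these two costs are the only ones that renegotiation adds.

We give three applications to cheap talk. First, we describe $V$ for all finite games, whether or not the state is revealed after each period. In the binary game of Kivinen and Kuzmics, the Receiver gains nothing from communication once his randomizations are unobserved.

Second, we study the uniform quadratic model when the state is never revealed. For small bias $b$, the Receiver's loss is about $b/3$ in the best one-shot equilibrium and is $b^2$ if he delegates. We show that his smallest WRP loss is about $b^{3/2}/3$. WRP payoffs are bounded away from the Pareto frontier if $b<5/24$, yet they approach an arc of it if $b\ge 11/40$. A large conflict of interest can thus be resolved efficiently while a small one cannot.

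Third, we let the state follow a Markov chain and be revealed after each period. The sets that define $V$ are then averages of their counterparts for independent states. For finite games and patient players, this confirms the expectation of Kivinen and Kuzmics that their main result survives persistence.

There are also consequences outside cheap talk. The theorem of Evans and Maskin (1989) on efficient WRP equilibria fails on an open set of games when mixed actions are unobserved. And if the stage game has a unique Nash payoff, noisy monitoring forces all WRP payoffs toward it, uniformly in the discount factor.

After reviewing the literature, we set out the model in Section \ref{sec:model} and the characterization in Section \ref{sec:main}. Section \ref{sec:app} treats cheap talk, Section \ref{sec:disc} treats other games, and Section \ref{sec:concl} concludes. Appendix \ref{app:proofs} collects the longer proofs, and Appendix \ref{app:pr} removes public randomization.

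\subsection{Related literature}

Weak renegotiation-proofness is due to Farrell and Maskin (1989) and, as internal consistency, to Bernheim and Ray (1989). Van Damme (1989) applies it to the prisoner's dilemma. G\"unther, Kuzmics and Salomon (2019) repair a step in the sufficiency proof of Farrell and Maskin, and Kivinen and Kuzmics (2025) prove necessity without compactness. Our necessity proof starts, as these do, from the worst continuation for one player. Pearce (1987) and Miller and Watson (2013) propose different theories of renegotiation that accommodate imperfect monitoring. Baliga and Evans (2000) and Goldl\"ucke and Kranz (2013) study renegotiation with side payments. We know of no earlier characterization of WRP payoffs for general public monitoring.

We use the recursive method of Abreu, Pearce and Stacchetti (1990), and the half-space approach of Fudenberg and Levine (1994) and Fudenberg, Levine and Maskin (1994). The use of relative values for public states follows H\"orner, Sugaya, Takahashi and Vieille (2011). The separate treatment of lower-dimensional payoff sets is in the spirit of Fudenberg, Levine and Takahashi (2007). That unobserved mixing holds a player at the top of his payoff range to the worst action in his support was noticed, in games with short-run players, by Fudenberg, Kreps and Maskin (1990). The new step here is a self-generating set that provides incentives in every direction although no two of its points are Pareto ranked.

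Repeated cheap talk with unobserved states is studied by Renault, Solan and Vieille (2013), Margaria and Smolin (2018), Meng (2021), Kuvalekar, Lipnowski and Ramos (2022), and Jain (2026), none of whom impose renegotiation-proofness. In our quadratic application, the problem of punishing the Sender turns out to be a relative of the limited liability contracting problem of Krishna and Morgan (2008). The comparison with delegation follows Dessein (2002).

\section{Model}\label{sec:model}

We describe the stage game, then the dynamic game, and then the static objects in which the results are stated.

\subsection{The Stage Game}

There are two players, and $j$ denotes the opponent of $i$. There is a finite set $\Omega$ of \emph{public states}. In public state $\omega$ each player chooses a \emph{stage strategy} $\alpha_i$. The profile $\alpha$ determines expected payoffs $u(\omega,\alpha)\in\R^2$ and the distribution of a public signal $y\in Y$. The signal includes the next public state, which we write $\omega(y)$. If $\Omega$ is a singleton, we speak of a \emph{repeated game} and omit $\omega$.

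A stage strategy may be a mixed action. It may also be a behavioral strategy in an extensive form with private information, provided that this information is drawn afresh each period given $\omega$. Spaces of actions, types and signals are Borel and may be infinite. All strategies and functions are measurable. Payoffs are bounded, and $D$ is the diameter of the set of stage payoffs. In a repeated game, $\F$ is the closed convex hull of that set.

In a \emph{cheap talk game}, player 1 is the Sender $S$ (she) and player 2 is the Receiver $R$ (he). The Sender sees a state $\theta\in\Theta$ drawn from a prior $\mu$, and sends a message in $M=\Theta$ according to $\sigma:\Theta\to\Delta(M)$. The Receiver acts according to $\rho:M\to\Delta(A)$. Payoffs are $u_S(a,\theta)$ and $u_R(a,\theta)$. We say that there is \emph{feedback} if $y=(\theta,m,a)$, and \emph{no feedback} if $y=(m,a)$. Like Kivinen and Kuzmics (2025), we treat the stage game in strategic form, so that renegotiation takes place between periods.

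\subsection{Weak Renegotiation-Proofness}

Players maximize normalized discounted payoffs with a common discount factor $\delta\in(0,1)$. We write $\eps=(1-\delta)/\delta$ throughout. Unless we say otherwise there is \emph{public randomization}: an independent uniform draw $\xi$ is observed at the same moment as $y$. A public history lists the initial public state and all past pairs $(y,\xi)$. A public strategy assigns a stage strategy to each public history. A PPE is a profile of public strategies that is a Nash equilibrium after every public history.

\begin{definition}
A PPE is \emph{weakly renegotiation-proof (WRP)} if there are no two public histories, with the same current public state, such that both players have a strictly higher continuation payoff at one than at the other. The set of WRP payoffs from initial state $\omega$ is $E_\delta(\omega)$.
\end{definition}

For repeated games this is the definition of Farrell and Maskin (1989). We maintain the following assumption, which repeated games satisfy with $T=0$.

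\begin{assumption}[Irreducibility]\label{ass:irr}
There is $T<\infty$ such that, from any initial state and under any profile of public strategies, the expected time to reach any given public state is at most $T$.
\end{assumption}

A \emph{transfer} is a bounded function $x:Y\to\R^2$. It \emph{enforces $\alpha$ at $\omega$ with value $z$} if $\alpha$ is a Nash equilibrium, with payoff $z$, of the one-shot game with payoffs $u(\omega,\cdot)+\E[x(y)\mid\omega,\cdot\,]$. Adding a constant to a transfer adds that constant to the value and leaves incentives unchanged.

Consider a public history with state $\omega$, current profile $\alpha$ and continuation payoff $w$. Let $\bar w(y)$ be the next continuation payoff after $y$, averaged over $\xi$. In a PPE,
\begin{equation}\label{eq:aps}
(\bar w(\cdot)-w)/\eps\quad\text{enforces $\alpha$ at $\omega$ with value $w$.}
\end{equation}
Conversely, suppose that stage profiles and bounded promised payoffs are assigned to all public histories so that \eqref{eq:aps} always holds. Then the profiles form a PPE, and the promises are its continuation payoffs. This is the one-shot deviation principle in the form used by Abreu, Pearce and Stacchetti (1990).

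\subsection{Restricted Transfers}

Let $C\subseteq\R^2$ be a closed convex cone. In a repeated game, $G(C)$ is the set of values with which some profile is enforced by a transfer $x:Y\to C$. The general definition adds a relative value for each public state.

\begin{definition}\label{def:G}
A \emph{scheme with value $z$} consists of a function $h:\Omega\to\R^2$ and, for each $\omega$, a profile $\alpha_\omega$ and a transfer $x_\omega$, such that $x_\omega(y)+h(\omega(y))$ enforces $\alpha_\omega$ at $\omega$ with value $z+h(\omega)$. The set $G(C)$ consists of the values of those schemes in which every $x_\omega$ takes values in $C$.
\end{definition}

These sets do not depend on $\delta$. Clearly $G(C)$ is increasing in $C$, and $G(C)+C\subseteq G(C)$. We use the family $\C$ made up of the half-planes $H_\lambda=\{x:\lambda\cdot x\le0\}$, for unit vectors $\lambda$, and the two quadrants
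\[
C_i=\{x: x_i\ge 0\ge x_j\},\qquad i=1,2.
\]
With bars denoting closures, define
\[
K_i=G(C_i),\qquad Q=\bigcap_\lambda\overline{G(H_\lambda)},\qquad V=Q\cap\overline K_1\cap\overline K_2=\bigcap_{C\in\C}\overline{G(C)}.
\]
In a repeated game, $Q$ is the set of Fudenberg and Levine (1994). The constraints that define $K_i$ separate across players. For a given profile, one finds the lowest value for $i$ that can be reached with rewards, and the highest value for $j$ that can be reached with penalties. In a finite game these are two linear programs.

Each $C\in\C$ has the form $\{x:\lambda\cdot x\le0\text{ for all }\lambda\in\Lambda(C)\}$, where $\Lambda(C)$ consists of one unit vector or two orthogonal ones. Put $d_C=-\sum_{\lambda\in\Lambda(C)}\lambda$, so that $\lambda\cdot d_C=-1$ for all $\lambda\in\Lambda(C)$.

\begin{lemma}\label{lem:slack}
Let $C\in\C$ and $v\in\inte\overline{G(C)}$. There are $\eta>0$ and a scheme with value $v$ such that $\lambda\cdot x_\omega(y)\le-\eta$ for all $\omega$, all $y$ and all $\lambda\in\Lambda(C)$.
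\end{lemma}

\begin{proof}
For small $\eta$ there is $z\in G(C)$ within distance $\eta$ of $v-2\eta d_C$. Then $\lambda\cdot(v-z)\le-\eta$ for $\lambda\in\Lambda(C)$. Add $v-z$ to the transfers of a scheme that puts $z$ in $G(C)$.
\end{proof}

In many repeated games there is no need to compute $Q$. Call a profile \emph{enforceable} if some transfer enforces it, and let $\F^*$ be the closed convex hull of the payoffs $u(\alpha)$ of enforceable profiles.

\begin{lemma}\label{lem:Fstar}
Consider a repeated game. Suppose that, whenever $\lambda_1\lambda_2>0$, every enforceable profile is enforced by a transfer with $\lambda\cdot x\equiv0$. Then $V=\F^*\cap\overline K_1\cap\overline K_2$.
\end{lemma}

\begin{proof}
If $z\in G(H_\lambda)$, then $\lambda\cdot z\le\lambda\cdot u(\alpha)$ for some enforceable $\alpha$. Hence $Q\subseteq\F^*$. If $\lambda_1\lambda_2>0$, the hypothesis gives $u(\alpha)+H_\lambda\subseteq G(H_\lambda)$ for every enforceable $\alpha$, so $\F^*\subseteq\overline{G(H_\lambda)}$. If $\lambda_1\lambda_2\le0$, then $H_\lambda$ contains $C_1$ or $C_2$, so $G(H_\lambda)$ contains $K_1$ or $K_2$.
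\end{proof}

\section{Main Results}\label{sec:main}

\begin{theorem}\label{thm:main}
Consider any game of Section \ref{sec:model} and any initial state $\omega_0$.
\begin{enumerate}
\item[(a)] For every $\delta$ and every $C\in\C$, each $v\in E_\delta(\omega_0)$ is at distance at most $2TD(1-\delta)$ from $G(C)$. Hence every limit of WRP payoffs as $\delta\to1$ lies in $V$. In a repeated game, $E_\delta\subseteq V$ for every $\delta$.
\item[(b)] For every $v\in\inte V$ there is $\bar\delta<1$ such that $v\in E_\delta(\omega_0)$ for all $\delta>\bar\delta$. The equilibrium can be taken to be a finite automaton in which only the transition probabilities depend on $\delta$.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{app:proofs}, and the idea is as follows. A compact set in the plane without Pareto ranked points has an upper left corner. Seen from that corner, every continuation payoff is a reward for player 1 and a penalty for player 2. The corner therefore lies in $\overline K_1$, and so does everything below and to the right of it. This gives (a).

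The obstacle to (b) is that an unranked set is contained in a decreasing curve, whereas incentives under imperfect monitoring may require expected payoffs to move in any direction. We use a small convex polygon whose \emph{vertices} are pairwise unranked. Its angles are close to $90^\circ$ at two opposite vertices and close to $180^\circ$ at all others. The two sharp vertices are sustained by schemes from $K_1$ and $K_2$, and the others by half-plane schemes. Expected continuation payoffs move freely within the polygon, but the realized continuation payoff is always a vertex.

To recover the classical result, take a repeated game in which $y$ reveals the stage strategies themselves. Then $z\in K_i$ if and only if some $\alpha$ satisfies
\begin{equation}\label{eq:fm}
\sup_{\alpha_i'}u_i(\alpha_i',\alpha_j)\le z_i\qquad\text{and}\qquad u_j(\alpha)\ge z_j .
\end{equation}
Necessity follows from the signs of the transfers. For sufficiency, pay $z-u(\alpha)$ if $\alpha$ is played, and otherwise give $i$ nothing and $j$ a large penalty. These are the inequalities of Farrell and Maskin (1989, Theorem 1) and Kivinen and Kuzmics (2025, Lemma 4).

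Like those results, Theorem \ref{thm:main} leaves boundary points undecided. For repeated games we can determine the limit set in all cases. Let $\mathcal N$ be the set of Nash payoffs of the stage game. For $d\in C_1\setminus\{0\}$, let $V_d$ be the set of $v$ with the following property: some profile is enforced with value $v$ by a transfer $s(y)d$, and some profile is enforced with value $v$ by a transfer $-s'(y)d$, where $s$ and $s'$ are real functions with positive infima. Put
\[
E^*=\inte V\ \cup\ \mathcal N\ \cup\ \bigcup_{d}V_d .
\]

\begin{theorem}\label{thm:exact}
In any repeated game, $E_\delta\subseteq\overline{E^*}$ for every $\delta$, and each point of $E^*$ lies in $E_\delta$ for all $\delta$ close to $1$. Hence $E_\delta$ converges to $\overline{E^*}$ in Hausdorff distance, unless all these sets are empty.
\end{theorem}

The next result removes public randomization in two standard environments. The first includes the setting of Abreu, Pearce and Stacchetti (1990). The second includes perfect monitoring of realized actions.

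\begin{theorem}\label{thm:nopr}
Suppose that stage strategies are mixtures over finitely many actions, and that one of the following holds.
\begin{enumerate}
\item[(a)] The signal distribution is atomless at every public state and action profile.
\item[(b)] The game is repeated and $Y=Y_1\times Y_2$ is finite. Given actions, $y_1$ and $y_2$ are independent with distributions $\pi_i(\cdot\mid a_i)$. For each $i$, the vectors $\pi_i(\cdot\mid a_i)$ are linearly independent.
\end{enumerate}
Then Theorems \ref{thm:main} and \ref{thm:exact} hold without public randomization, except that in case (b) the automaton need not be finite. In case (b), moreover, $V=\F\cap\overline K_1\cap\overline K_2$.
\end{theorem}

Public randomization is dispensable in the ordinary folk theorem (Fudenberg and Maskin 1991). The following example shows that here some hypothesis is needed.

\begin{example}\label{ex:pr}
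Two partners each work, at cost $4$, or shirk. Their project succeeds with probability $0$, $\frac12$ or $1$ when zero, one or two of them work, and success pays each of them $6$. Only success or failure is observed.

Without public randomization, a partner works only if her continuation payoff is strictly higher after success than after failure. In a WRP equilibrium this cannot hold for both. So at most one partner works in any period, and $v_1+v_2\le2$.

With public randomization, every point of $(0,2)^2$ is WRP for high $\delta$. Rewarding partner $i$ with $2$ after success enforces the profile in which only $i$ works, so $K_i\supseteq\{z_i\ge0,\ z_j\le3\}$. Fining both partners $2$ after failure enforces joint work, so $(2,2)\in G(H_\lambda)$ for positive $\lambda$. Joint shirking gives $(0,0)\in G(H_\lambda)$ for negative $\lambda$. Every other half-plane contains $C_1$ or $C_2$. Hence $(0,2)^2\subseteq V$.
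\end{example}

\section{Applications}\label{sec:app}

We now turn to cheap talk, with independent states until Section \ref{sec:markov}. A \emph{payment} $t$ to the Sender is a bounded function of $(\theta,m)$ if there is feedback, and of $m$ alone if there is none. It \emph{implements} $(\sigma,\rho)$ if $\sigma$ is optimal against $\rho$ once $t$ is added to her payoff.

\begin{lemma}\label{lem:ct}
In a repeated cheap talk game, with or without feedback, a profile is enforceable if and only if some payment implements it, and $V=\F^*\cap\overline K_S\cap\overline K_R$.
\end{lemma}

\begin{proof}
If $x$ enforces $(\sigma,\rho)$, then the average of $x_S$ over $a\sim\rho(m)$ implements it. Conversely, let $t$ implement $(\sigma,\rho)$. Fix posteriors given $\sigma$, and put $q(m,a)=\E[u_R(\rho(m),\theta)-u_R(a,\theta)\mid m]$. This makes the Receiver indifferent among all actions, and has mean zero under $\rho(m)$ for every $m$. For $\lambda_S\lambda_R>0$ let
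\[
x_S=t-(\lambda_R/\lambda_S)\,q,\qquad x_R=q-(\lambda_S/\lambda_R)\,t .
\]
The Sender cannot affect the mean of $q$, and the Receiver cannot affect $t$. So $x$ enforces $(\sigma,\rho)$ with $\lambda\cdot x\equiv0$, and Lemma \ref{lem:Fstar} applies.
\end{proof}

\subsection{Finite Games}

Let $\Theta$ and $A$ be finite. If the Receiver takes the worst action in his support after each message, he gets
\[
\underline u_R(\sigma,\rho)=\sum_m\ \min_{a\in\supp\rho(m)}\ \sum_\theta\mu(\theta)\sigma(m\mid\theta)u_R(a,\theta).
\]

\begin{proposition}\label{prop:finite}
In a finite cheap talk game, with or without feedback, $z\in K_S$ if and only if some payment $t\ge0$ implements a profile $(\sigma,\rho)$ with
\[
z_S\ge u_S(\sigma,\rho)+\E t\qquad\text{and}\qquad z_R\le\underline u_R(\sigma,\rho).
\]
Likewise, $z\in K_R$ if and only if some payment $t\le0$ implements a profile $(\sigma,\rho)$ with
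\[
z_S\le u_S(\sigma,\rho)+\E t\qquad\text{and}\qquad z_R\ge\max_{\rho'}u_R(\sigma,\rho').
\]
\end{proposition}

\begin{proof}
For the Sender, average $x_S$ over actions as in Lemma \ref{lem:ct}, and recall that constants of the permitted sign can be added. The Receiver obtains his value from any selection of actions in the support of $\rho$. With penalties, this value is therefore at most $\underline u_R(\sigma,\rho)$. The bound is attained by fining each action, after each message, by any amount by which its conditional payoff exceeds that of the worst action in the support. With rewards, his value is at least his best reply payoff. This bound is attained by raising each action to the conditional payoff of the best one.
\end{proof}

Consider the binary game of Kivinen and Kuzmics (2025), in which $\Theta=A=\{0,1\}$, $u_S=a$ and $u_R=\mathbf 1\{a=\theta\}$. With observed strategies they find a segment of efficient WRP payoffs that give the Receiver more than babbling. None of these survives when only realized play is observed.

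\begin{proposition}\label{prop:binary}
In the binary game, with or without feedback and for every $\delta$, every WRP equilibrium gives the Receiver his babbling payoff $\max\{\mu(0),\mu(1)\}$.
\end{proposition}

\begin{proof}
Take $z\in K_S$ and the associated profile. If some message induces action $1$ for sure, then $z_S\ge1$. Otherwise action $0$ is in the support after every message, and $z_R\le\mu(0)$. By Theorem \ref{thm:main}(a), a WRP payoff has $v_S\ge1$ or $v_R\le\mu(0)$. In the first case action $1$ is always taken, so $v_R=\mu(1)$. Finally, the Receiver can guarantee the babbling payoff.
\end{proof}

\subsection{Quadratic Preferences without Feedback}\label{sec:cs}

Let $\theta$ be uniform on $[0,1]$, let $b>0$ and $A=[-b,1+b]$, and let
\[
u_S=-(a-\theta-b)^2,\qquad u_R=-(a-\theta)^2 .
\]
We call $-v_i$ the \emph{loss} of player $i$. The Pareto frontier consists of the payoffs $(-(b-c)^2,-c^2)$ of the rules $a=\theta+c$, for $c\in[0,b]$.

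\begin{proposition}\label{prop:cs}
Suppose that there is no feedback. The following hold with or without public randomization.
\begin{enumerate}
\item[(a)] For every $\delta$ and every $k>1$, each WRP payoff satisfies
\begin{equation}\label{eq:csbound}
-v_S\ \ge\ -v_R\ \ge\ kb^2-\left(\frac{4k^3}{3}+\frac{k^2}{3(k-1)}\right)b^3 .
\end{equation}
If $b<5/24$, WRP payoffs are bounded away from the Pareto frontier, uniformly in $\delta$. If $b<1/12$, both losses exceed $b^2$.
\item[(b)] Let $L_i(b)$ be the infimum of the loss of player $i$ over all $\delta$ and all WRP equilibria. For both players, $L_i(b)/b^{3/2}\to\frac13$ as $b\to0$.
\item[(c)] If $b\ge11/40$, there is a nondegenerate arc of the Pareto frontier whose points are limits of WRP payoffs as $\delta\to1$.
\end{enumerate}
\end{proposition}

The proof is in the appendices. Delegation, that is, the rule $a=\theta+b$, yields $(0,-b^2)$. For small $b$ and high $\delta$ it is a PPE outcome, sustained by the threat of babbling. By part (a), when $b<1/12$ both players strictly prefer it to every WRP equilibrium.

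To see where the rate in (b) comes from, recall from Kivinen and Kuzmics (2025) that the Receiver can be punished only if $v_S\le v_R$. The Sender's punishment must then hurt her at least as much as it hurts him. Since her lies cannot be detected, an asymptotically best way to do this is to give her the action she wants up to a cap. She fares worse than he does only if the action exceeds the state by at most $b/2$ on average. The cap must therefore bind on an interval of length $\sqrt b$, which costs each player $b^{3/2}/3$. The Receiver must prefer this punishment to equilibrium play, so equilibrium play can be no better. When $b$ is large, by contrast, a cap is much more painful to the Sender than to the Receiver, and efficient play can be protected.

\subsection{Persistent States}\label{sec:markov}

Let $\Theta$ and $A$ be finite, let $\theta$ follow a Markov chain with positive transition probabilities, and suppose that there is feedback. The public state $\omega$ is the current prior, that is, the row of the transition matrix selected by the previous $\theta$. Assumption \ref{ass:irr} holds. Let $\nu$ be the invariant distribution of $\omega$. A superscript $\omega$ refers to the game with independent states and prior $\omega$.

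\begin{proposition}\label{prop:markov}
For every $C\in\C$ we have $G(C)=\sum_\omega\nu(\omega)G^\omega(C)$.

Suppose also that the Receiver has a unique optimal action $a^*(\theta)$ in each state, and that $u_S(a^*(\theta'),\theta)>u_S(a^*(\theta),\theta)$ for some $\theta$ and $\theta'$. Let $u^*$ be the long-run average payoff of the rule $a^*$. Then there is $\eta>0$ such that $v_R\le u_R^*-\eta$ in every WRP equilibrium, for all $\delta$ close to $1$.
\end{proposition}

\begin{proof}
Neither player affects $\omega(y)$, so $h$ has no effect on incentives. Thus $z\in G(C)$ if and only if there is $h$ such that $z+h(\omega)-\E[h(\omega(y))\mid\omega]\in G^\omega(C)$ for all $\omega$. For an irreducible finite chain, a function of $\omega$ can be written in this form exactly when its $\nu$-average is $z$. This proves the first claim.

If the second claim fails, Theorem \ref{thm:main}(a) gives $v\in V$ with $v_R\ge u_R^*$. The first claim, applied to half-planes, gives $Q\subseteq\sum_\omega\nu(\omega)\F^\omega$. Uniqueness of $a^*$ then forces $v=u^*$. Since $v\in\overline K_S$, the first claim and compactness yield profiles $(\sigma_\omega,\rho_\omega)$ with
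\[
\sum_\omega\nu(\omega)u_R^\omega(\sigma_\omega,\rho_\omega)\ge u_R^*,\qquad \sum_\omega\nu(\omega)\max_\sigma u_S^\omega(\sigma,\rho_\omega)\le u_S^* .
\]
By the first inequality, each profile yields $a^*(\theta)$ for sure in every state $\theta$. So the Sender can induce any $a^*(\theta')$, which contradicts the second inequality.
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{Unobserved Mixed Actions}

Consider a finite repeated game in which realized actions are observed. The argument used for the Receiver in Proposition \ref{prop:finite} shows that $z\in K_i$ if and only if some mixed profile $\alpha$ satisfies
\begin{equation}\label{eq:pm}
\max_{a_i}u_i(a_i,\alpha_j)\le z_i\qquad\text{and}\qquad\min_{a_j\in\supp\alpha_j}u_j(\alpha_i,a_j)\ge z_j .
\end{equation}
By Theorem \ref{thm:nopr}(b), replacing \eqref{eq:fm} with \eqref{eq:pm} gives the Farrell--Maskin theorem for the textbook repeated game, with neither observed mixtures nor public randomization.

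The replacement matters. Working in the model of Farrell and Maskin, Evans and Maskin (1989) prove that a generic finite two-player game has a Pareto efficient WRP equilibrium for $\delta$ near $1$. This is false when mixtures are unobserved.

\begin{proposition}\label{prop:em}
Take a $2\times2$ game in which each payoff differs by less than $\frac14$ from that of matching pennies with payoffs $\pm1$, and the four payoff vectors are not collinear. If only realized actions are observed, then for every $\delta$ the only WRP payoff is the stage Nash payoff $v^N$, and $v^N\in\inte\F$.
\end{proposition}

\begin{proof}
The two affine functions $\alpha_j\mapsto u_i(a_i,\alpha_j)$ have slopes of opposite signs and cross at the value $v_i^N$. Hence
\[
v_i^N=\min_{\alpha_j}\max_{a_i}u_i(a_i,\alpha_j)=\max_{\alpha_j}\min_{a_i}u_i(a_i,\alpha_j)>-\tfrac14 .
\]
A WRP payoff has $v\ge v^N$ and $v_1+v_2<\frac12$, so $v_i<\frac34$. In \eqref{eq:pm}, a pure $\alpha_j$ gives $z_i>\frac34$, and any other $\alpha_j$ gives $z_j\le v_j^N$. Since $v\in\overline K_i$, we get $v_j\le v_j^N$ for both $j$. Finally, $v^N$ puts positive weight on four points that are not collinear.
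\end{proof}

Kivinen and Kuzmics (2025) deal with unobserved mixing by ignoring Pareto improvements below a fixed tolerance. For patient players this relaxation excludes no point of $\inte Q$. Indeed, the proof of Theorem \ref{thm:main}(b), run with a small regular polygon with many sides, uses only half-planes. It sustains any $v\in\inte Q$ by a PPE whose continuation payoffs all lie within the tolerance of one another.

\subsection{Noise and Patience}

Under the rank conditions of Fudenberg, Levine and Maskin (1994), patience makes up for any amount of noise. With renegotiation it does not. In the next result, expected stage payoffs are held fixed while the signal distributions $\pi(\cdot\mid a)$ vary.

\begin{proposition}\label{prop:noise}
Fix a finite stage game with a unique Nash payoff $v^N$. For every $\gamma>0$ there is $\eta>0$ with the following property. If $\pi(\cdot\mid a)\le(1+\eta)\pi(\cdot\mid a')$ for all action profiles $a$ and $a'$, then $|v_i-v_i^N|\le\gamma$ for both players, every $\delta$, and every $v\in E_\delta$.
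\end{proposition}

\begin{proof}
Let $z\in K_1$ be within distance $1$ of $\F$, with profile $\alpha$ and transfer $x$. Each $x_i$ has constant sign, so $\E[\,|x_i|\mid\alpha]=|z_i-u_i(\alpha)|\le D+1$. A deviation therefore changes the mean of $x_i$ by at most $\eta(D+1)$, and $\alpha$ is an $\eta(D+1)$-equilibrium of the stage game. For small $\eta$, compactness puts $u(\alpha)$ within $\gamma$ of $v^N$. Thus $z_1\ge v_1^N-\gamma$ and $z_2\le v_2^N+\gamma$. These bounds pass to $v\in\overline K_1\cap\F$, and $K_2$ supplies the other two.
\end{proof}

In a prisoner's dilemma, cooperation disappears altogether at a finite level of noise. Suppose that working costs a player $c>0$ and gives the opponent $B>c$. Each action is misreported independently with probability $e\in(0,\frac12)$, so that Theorem \ref{thm:nopr}(b) applies. Put $r=ce/(1-2e)$.

\begin{proposition}\label{prop:pd}
If $e<(B-c)/(2B-c)$, then $E_\delta$ converges to $\{0\}\cup\{v\in\F:v_1,v_2\ge r\}$. Otherwise $E_\delta=\{0\}$ for every $\delta$.
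\end{proposition}

\begin{proof}
Let $z\in K_i$. If $i$ works with positive probability, her expected reward after a report of work is at least $c/(1-2e)$. Shirking then earns her at least $r$, so $z_i\ge r$. If she does not work, then $z_j\le0$. A WRP payoff is nonnegative, so it is either $0$ or at least $(r,r)$. Conversely, let only $i$ work, and pay her $c/(1-2e)$ after a report of work. This shows that $K_i\supseteq\{z_i\ge r,\ z_j\le B\}$.

The condition on $e$ says that $r<B-c$. If it holds, then $\{v\in\F:v_1,v_2\ge r\}$ is a convex subset of $V$ with nonempty interior, and Theorem \ref{thm:main} gives the limit. If it fails, the only candidate besides $0$ is $(B-c,B-c)$. These two are ranked, so all continuation payoffs coincide and both players shirk.
\end{proof}

\section{Conclusion}\label{sec:concl}

For two patient players, weak renegotiation-proofness adds two static constraints to the theory of repeated games with public monitoring. It must be possible to hold each player to her equilibrium payoff with rewards alone, while the opponent, facing only penalties, obtains at least his. These constraints make long-run outcomes depend on the quality of monitoring. In cheap talk they can remove the Receiver's entire gain from advice, and they can make a small bias harder to resolve efficiently than a large one.

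Several questions remain. We have considered only public strategies, and have not treated states that are both persistent and private. With several public states we do not decide the boundary of $V$. Without public randomization $V$ is always an upper bound, but Example \ref{ex:pr} shows that it need not be tight outside Theorem \ref{thm:nopr}. Finally, Proposition \ref{prop:cs} does not settle efficiency for biases between $5/24$ and $11/40$.

\appendix

\section{Proofs}\label{app:proofs}

\subsection{Proof of Theorem \ref{thm:main}(a)}

Fix a WRP equilibrium with payoff $v$, and fix $C\in\C$. Let $W(\omega)$ be the set of its continuation payoffs in public state $\omega$. This set is bounded, and it is nonempty by Assumption \ref{ass:irr}.

\medskip\noindent\emph{Step 1. There is $p(\omega)\in\overline{W(\omega)}$ with $W(\omega)\subseteq p(\omega)+C$.}
If $C=H_\lambda$, maximize $\lambda\cdot w$ over $\overline{W(\omega)}$. If $C=C_i$, let $w$ minimize coordinate $i$ and let $w'$ maximize coordinate $j$ over $\overline{W(\omega)}$. Strict Pareto dominance is an open condition, so $w'$ does not strictly dominate $w$. Either $w_i'=w_i$, and we take $p(\omega)=w'$, or $w_j'=w_j$, and we take $p(\omega)=w$.

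\medskip\noindent\emph{Step 2. For all $\omega$ and $\lambda\in\Lambda(C)$, we have $\lambda\cdot(v-p(\omega))\le TD(1-\delta)$.}
Let $\tau$ be the first period in which the state is $\omega$. Let $u^n$ and $w^n$ be the stage payoff and the continuation payoff in period $n$. Then
\[
v=\E\Big[(1-\delta)\sum_{n<\tau}\delta^nu^n+\delta^\tau w^\tau\Big].
\]
Here $\lambda\cdot(w^\tau-p(\omega))\le0$ by Step 1, and $\lambda\cdot(u^n-p(\omega))\le D$. The claim follows because $\E[1-\delta^\tau]\le(1-\delta)T$.

\medskip\noindent\emph{Step 3. Construction of a scheme.}
For each $\omega$, choose a history with state $\omega$ whose continuation payoff $w_\omega$ is close to $p(\omega)$. Let $\alpha_\omega$ and $\bar w_\omega$ be as in \eqref{eq:aps}. Define
\begin{equation}\label{eq:nec}
h=\frac p\eps,\qquad x_\omega(y)=\frac{\bar w_\omega(y)-p(\omega(y))}{\eps},\qquad z_\omega=w_\omega+\frac{w_\omega-p(\omega)}{\eps}.
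\end{equation}
By Step 1 and the convexity of $C$, the transfer $x_\omega$ takes values in $C$. Adding the constant $w_\omega/\eps$ in \eqref{eq:aps} shows that $x_\omega(y)+h(\omega(y))$ enforces $\alpha_\omega$ with value $z_\omega+h(\omega)$.

Since $\delta$ is fixed, for any $\eta>0$ we can choose the histories so that $|z_\omega-p(\omega)|\le\eta$ for all $\omega$. Put $z=v+(TD(1-\delta)+\eta)d_C$. By Step 2, $\lambda\cdot(z-z_\omega)\le0$ for all $\lambda\in\Lambda(C)$, that is, $z-z_\omega\in C$. Adding $z-z_\omega$ to $x_\omega$ shows that $z\in G(C)$. As $|d_C|\le2$ and $\eta$ is arbitrary, part (a) follows. \qed

\subsection{Proof of Theorem \ref{thm:main}(b)}

Call two points \emph{strictly unranked} if the line through them has finite negative slope.

\begin{lemma}\label{lem:polygon}
For every $\gamma>0$ there is a convex polygon $P$ with nonempty interior such that:
\begin{enumerate}
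\item[(i)] its vertices are pairwise strictly unranked;
\item[(ii)] for each vertex $p$ there is $C_p\in\C$ such that each of the two edges at $p$ has its outer unit normal within $\gamma$ of an element of $\Lambda(C_p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an odd $n\ge3$ with $\beta=\pi/(2n)<\gamma$. We build the boundary counterclockwise from two chains.

The upper chain runs from $(1,0)$ to $(0,1)$ through the points $(\cos k\beta,\sin k\beta)$, $k=0,\dots,n$. The outer normals of its edges have angles $(k+\frac12)\beta$, $k=0,\dots,n-1$.

The lower chain starts at $(0,1)$ and has $n$ edges, with outer normals at angles $\pi+(k+\frac12)\beta$, $k=0,\dots,n-1$. Give every edge except the middle one a small length $\zeta$. The middle edge has direction $(1,-1)$, and the other edges sum in symmetric pairs to multiples of $(1,-1)$. So a middle edge of length $\sqrt2-O(\zeta)$ makes the chain end at $(1,0)$.

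The closed curve turns left by $\pi/2+\beta$ at $(0,1)$ and at $(1,0)$, and by $\beta$ at each other vertex. The total turn is $2\pi$, so it bounds a convex polygon. Property (ii) holds with $C_1$ at $(0,1)$ and $C_2$ at $(1,0)$. At any other vertex it holds with $H_\lambda$, where $\lambda$ bisects the two normals.

Each chain is strictly monotone in both coordinates, so two vertices on the same chain are strictly unranked. The inner vertices of the lower chain lie within $n\zeta$ of $(0,1)$ or $(1,0)$. These two points are strictly unranked with every inner vertex of the upper chain. Hence (i) holds for small $\zeta$.
\end{proof}

Now let $v\in\inte V$.

\medskip\noindent\emph{Step 1. Finitely many schemes suffice.}
Apply Lemma \ref{lem:slack} to every $C\in\C$. Transfers are bounded, so the scheme for $H_\lambda$ also serves for all nearby $\lambda$, with half the slack. By compactness of the unit circle, there are finitely many schemes with value $v$, and constants $\eta,\bar x>0$, with the following properties. All their transfers satisfy $|x_\omega(y)|\le\bar x$. For each $C\in\C$, one of them satisfies $\lambda\cdot x_\omega(y)\le-\eta$ for all $\omega$, $y$ and $\lambda\in\Lambda(C)$. Adding a constant to $h$ does not change the value of a scheme, so we take $h(\omega_0)=0$ in each.

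\medskip\noindent\emph{Step 2. The polygon.}
Take $P$ from Lemma \ref{lem:polygon} with $\gamma=\eta/(2\bar x)$. Scale and translate it so that its diameter is at most $\eta/4$ and $v$ is a vertex. To each vertex $p$ attach the scheme $(h^p,\alpha^p,x^p)$ that serves for $C_p$. If $\lambda'$ is the outer unit normal of an edge at $p$, then
\begin{equation}\label{eq:inward}
\lambda'\cdot\big(x^p_\omega(y)+p-v\big)\le-\eta+\gamma\bar x+\eta/4=-\eta/4\qquad\text{for all $\omega$ and $y$.}
\end{equation}

\medskip\noindent\emph{Step 3. The equilibrium.}
The states of the automaton are the pairs $(p,\omega)$. In $(p,\omega)$ the players use $\alpha^p_\omega$ and are promised
\[
w(p,\omega)=p+\eps h^p(\omega).
\]
For small $\eps$ and each $\omega$, the points $w(p,\omega)$ are pairwise strictly unranked. They are the vertices of a convex polygon $P_\eps(\omega)$, whose vertices and edge normals converge to those of $P$. After signal $y$ in $(p,\omega)$, set
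\[
\bar w(y)=w(p,\omega(y))+\eps\big(x^p_\omega(y)+w(p,\omega)-v\big).
\]

We claim that $\bar w(y)\in P_\eps(\omega(y))$ for small $\eps$, uniformly in $p$, $\omega$ and $y$. The inequalities of the two edges at the vertex $w(p,\omega(y))$ hold by \eqref{eq:inward} and continuity. Every other edge inequality holds at that vertex with slack bounded away from zero, and $\bar w(y)$ is within $O(\eps)$ of the vertex. This proves the claim.

Using barycentric coordinates in a fixed triangulation of $P_\eps(\omega(y))$, write $\bar w(y)$ measurably as the mean of a lottery over the points $w(p',\omega(y))$. Use $\xi$ to draw $p'$ from this lottery, and move to $(p',\omega(y))$. We have
\[
\frac{\bar w(y)-w(p,\omega)}{\eps}=x^p_\omega(y)+h^p(\omega(y))+\big[w(p,\omega)-v-h^p(\omega)\big].
\]
By Definition \ref{def:G}, this transfer enforces $\alpha_\omega^p$ with value $w(p,\omega)$. So \eqref{eq:aps} holds, and the automaton is a PPE with continuation payoffs $w(p,\omega)$. These are strictly unranked for each $\omega$, so the equilibrium is WRP. Started at $(v,\omega_0)$, it pays $v$. \qed

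\subsection{Proof of Theorem \ref{thm:exact}}

Let $W$ be the set of continuation payoffs of a WRP equilibrium. Each continuation equilibrium is itself WRP, so $\overline W\subseteq V$. We show that $W\subseteq\overline{E^*}$, distinguishing cases by the dimension of $W$.

If $W$ is a point, the transfer in \eqref{eq:aps} is zero, and $W\subseteq\mathcal N$.

Suppose that $W$ spans a line. Since $W$ is unranked, its closed convex hull is a segment $[p,p+d]$ with $d\in C_1\setminus\{0\}$. Formula \eqref{eq:nec}, applied at $p$, gives transfers with values in $\R_+d$ that enforce profiles with values $z$ on this line, arbitrarily close to $p$. For $v$ in the open segment we can therefore make $v-z$ a positive multiple of $d$, and add it to the transfer. The same argument applies at $p+d$ with $-d$. So the open segment lies in $V_d$, and $W\subseteq\overline V_d$.

Suppose that $W$ spans the plane. Its convex hull lies in $Q$, since $Q$ is convex. By Step 1 of the proof of Theorem \ref{thm:main}(a), the hull also lies in $p+C_i$ for some $p\in\overline W\subseteq\overline K_i$, and hence in $\overline K_i$. So the hull is a convex subset of $V$ with nonempty interior, and $W\subseteq\overline{\inte V}$.

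Conversely, points of $\mathcal N$ are WRP for every $\delta$, and Theorem \ref{thm:main}(b) covers $\inte V$. Let $v\in V_d$, with $s,s'\ge\eta>0$, and consider the segment $I=\{v+rd:|r|\le\eta\}$. At $w=v+rd$ with $r\le0$, play the profile enforced by $sd$ and continue with $w+\eps(s(y)+r)d$. With $r>0$, play the profile enforced by $-s'd$ and continue with $w+\eps(r-s'(y))d$. In both cases \eqref{eq:aps} holds. The continuation moves weakly in the direction of the far end of $I$, by $O(\eps)$, so it stays in $I$ for small $\eps$. No point of $I$ strictly dominates another, so $v\in E_\delta$.

Hausdorff convergence follows because $E^*$ is bounded, and so contains finite nets of any mesh. \qed

\subsection{Proof of Proposition \ref{prop:cs}}\label{app:cs}

Here we allow public randomization, so the lower bounds on losses also hold without it. Appendix \ref{app:cspr} removes it from the constructions.

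\medskip\noindent\emph{Step 1. Every $z\in K_R$ has $z_S\le z_R$.}
This is the argument of Kivinen and Kuzmics (2025, Proposition 2). Let $(\sigma,\rho)$ be the enforced profile. Let $\rho'$ subtract $b$ from the action drawn by $\rho$ and project the result onto $[0,1]$. Since $x_R\ge0\ge x_S$,
\[
z_R\ge u_R(\sigma,\rho')\ge u_S(\sigma,\rho)\ge z_S .
\]

\medskip\noindent\emph{Step 2. For $z\in K_S$ and $k>1$, the quantity $(k-1)z_S-kz_R$ is at least the right-hand side of \eqref{eq:csbound}.}
Let $(\sigma,\rho)$ be the enforced profile, and let $t(m)\ge0$ be the Sender's expected reward after message $m$. Put
\[
U(\theta)=\sup_m\Big[t(m)-\int(a-\theta-b)^2\rho(da\mid m)\Big],\qquad \ell(\theta)=\E[(a-\theta-b)^2\mid\theta].
\]
The bracket is Lipschitz in $\theta$, uniformly in $m$. So $U$ is Lipschitz, and step-function strategies attain $U$ up to any error. Optimality of $\sigma$ therefore means that the message sent attains the supremum almost surely, and $z_S=\int_0^1U$. The envelope theorem gives $U'(\theta)=2\E[a-\theta-b\mid\theta]$ almost everywhere. By Jensen's inequality and by $t\ge0$, respectively,
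\begin{equation}\label{eq:two}
\ell\ge (U')^2/4\qquad\text{and}\qquad\ell\ge-U\qquad\text{almost everywhere.}
\end{equation}
Since $x_R\le0$, we have $-z_R\ge\E(a-\theta)^2=\int_0^1(\ell+bU'+b^2)$. Hence
\begin{equation}\label{eq:lag}
(k-1)z_S-kz_R\ \ge\ kb^2+\int_0^1\big[k\ell+(k-1)U+kbU'\big]\,d\theta .
\end{equation}

Define $\Phi(s)=\frac12\sqrt{-s}$ for $s\le0$, and $\Phi(s)=\sqrt{k(k-1)s}$ for $s\ge0$. We claim that
\[
k\ell+(k-1)U\ge\Phi(U)\,|U'| .
\]
Where $U\le0$, the left-hand side is at least $\ell$, and $\ell$ is at least the geometric mean of its two lower bounds in \eqref{eq:two}. Where $U\ge0$, the left-hand side is at least $k(U')^2/4+(k-1)U$, and the inequality of arithmetic and geometric means applies.

Considering the two signs of $U'$ separately, we conclude that the integrand in \eqref{eq:lag} is at least $(kb-\Phi(U))^+\,U'$. The integral is thus at least
\[
\int_{U(0)}^{U(1)}(kb-\Phi(s))^+\,ds\ \ge\ -\int_{\R}(kb-\Phi(s))^+\,ds\ =\ -\frac{4k^3b^3}{3}-\frac{k^2b^3}{3(k-1)} .
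\]

\medskip\noindent\emph{Step 3. Part (a) and the lower bound in (b).}
A WRP payoff lies in $\overline K_S\cap\overline K_R$. Step 1 gives $-v_S\ge-v_R\ge(k-1)v_S-kv_R$, and Step 2 then gives \eqref{eq:csbound}.

For $k=\frac32$ the bound is $\frac32b^2-6b^3$. This exceeds $b^2$ if $b<\frac1{12}$, and it exceeds $b^2/4$ if $b<\frac5{24}$. At every efficient payoff some player has loss at most $b^2/4$. This proves (a).

For $b<\frac14$ and $k=1/(2\sqrt b)$, the bound is
\[
\frac{b^{3/2}}3-\frac{b^{5/2}}{6(1-2\sqrt b)} .
\]

\medskip\noindent\emph{Step 4. Points of $\inte V$.}
For $(\kappa,c)\in[0,1]\times[0,b]$, consider the rule and the payment
\begin{equation}\label{eq:rules}
a(m)=\kappa m+\frac{1-\kappa}2+c,\qquad t(m)=2\kappa\int_0^m(a(s)-s-b)\,ds .
\end{equation}
The Sender's payoff has derivative $2\kappa(\theta-m)$ in $m$, so $t$ implements truth-telling. The stage payoffs are
\[
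\big(-(b-c)^2,\,-c^2\big)-\frac{(1-\kappa)^2}{12}\,(1,1).
\]
Let $\F^\circ\subseteq\F^*$ be their convex hull. It contains the Pareto frontier. It also contains the parallelogram given by $\kappa\in\{0,1\}$ and $c\in\{0,b\}$. So $(-r,-r)\in\inte\F^\circ$ whenever $b^2/2<r\le\frac1{12}$.

To punish the Receiver, divide $[0,1]$ into $n$ equal intervals. The Sender sends the midpoint of the interval that contains $\theta$. The Receiver plays $b$ plus the midpoint of the interval that contains $m$. The Sender needs no payment and has loss $r_n=1/(12n^2)$. The Receiver has loss $r_n+b^2$, and a reward of $b^2$ for compliance deters his deviations. So $K_R$ contains the open set
\begin{equation}\label{eq:Rn}
z_S<-r_n<z_R .
\end{equation}

To punish the Sender, fix $e\in(0,1)$, let her report truthfully, and deter the Receiver's deviations by a large penalty. The rule $a(m)=\min\{m,1-e\}+b$ needs no payment. Computing its payoffs shows that $K_S$ contains the open set
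\begin{equation}\label{eq:S1}
z_S>-e^3/3,\qquad z_R<-e^3/3+b(e^2-b).
\end{equation}
The rule $a(m)=\min\{m,1-e\}$, which is the punishment used by Kivinen and Kuzmics, is implemented by $t(m)=2b(1-e-m)^+$. Indeed, the Sender's payoff then has derivative $2(\theta-m)$ in $m$ below the cap, and is constant above it. Here $u_S=-b^2-be^2-e^3/3$ and $\E t=b(1-e)^2$. So $K_S$ also contains the open set
\begin{equation}\label{eq:S2}
z_S>-b^2+b(1-2e)-e^3/3,\qquad z_R<-e^3/3 .
\end{equation}

Call a point \emph{admissible} if it lies in $\inte\F^\circ$, satisfies \eqref{eq:Rn} for some $n$, and satisfies \eqref{eq:S1} or \eqref{eq:S2} for some $e$. By Lemma \ref{lem:ct} and Theorem \ref{thm:main}(b), each admissible point is WRP for all $\delta$ close to $1$.

\medskip\noindent\emph{Step 5. The upper bound in (b).}
For small $b$, let $n$ be the largest integer with $r_n>b^{3/2}/3$. Then $(-r_n,-r_n)\in\inte\F^\circ$, and $r_n/b^{3/2}\to\frac13$ as $b\to0$. Since $(3r_n)^{1/3}>\sqrt b$, the point $(-r_n,-r_n)$ satisfies \eqref{eq:S1} for $e$ slightly above $(3r_n)^{1/3}$. So $(-r_n-\eta,-r_n+\eta)$ is admissible for all small $\eta>0$. Hence $L_i(b)\le r_n$ for both players.

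\medskip\noindent\emph{Step 6. Part (c).}
Let $c^*=4^{-1/3}-\frac12\approx0.12996$. Since $1/\sqrt{48}\approx0.14434$, for $b\ge\frac{11}{40}$ the interval
\[
c^*<c<\min\{1/\sqrt{48},\ b-1/\sqrt{48}\}
\]
is nonempty. For $c$ in this interval, the efficient point $(-(b-c)^2,-c^2)$ satisfies \eqref{eq:Rn} with $n=2$. It satisfies \eqref{eq:S2} for $e$ slightly below $(3c^2)^{1/3}$, provided that $1-2(3c^2)^{1/3}<2c$. This condition says that $(\frac12-c)^3<3c^2$. By the identity
\[
(\tfrac12+c)^3+(\tfrac12-c)^3=\tfrac14+3c^2,
\]
it is equivalent to $c>c^*$. The efficient point is a limit of points of $\inte\F^\circ$, and hence of admissible points. \qed

\section{Public Randomization}\label{app:pr}

\subsection{Proof of Theorem \ref{thm:nopr}}

An equilibrium without public randomization is an equilibrium that ignores it, so all necessary conditions carry over. The constructions for $\mathcal N$ and $V_d$ did not use randomization. It remains to sustain each $v\in\inte V$.

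\medskip\noindent\textbf{Case (a).}
Dvoretzky, Wald and Wolfowitz (1951) prove the following. Take finitely many atomless finite measures on $Y$ and a measurable map from $Y$ to lotteries on a finite set. Then there is a measurable deterministic map from $Y$ to that set which, under each of the measures, gives each element the same mass.

In each state of our automaton, apply this to the lottery over $p'$. The measures are the signal distributions of the pure profiles, restricted to each event $\{\omega(y)=\omega'\}$. The law of the next automaton state is then unchanged under every profile, and so are all payoffs and incentives.

\medskip\noindent\textbf{Case (b).}
By linear independence, any profile is enforced by transfers $X_i(y_i)$ that make each player indifferent among all actions. For $\lambda_1\lambda_2>0$, the transfers $x_i=X_i(y_i)-(\lambda_j/\lambda_i)X_j(y_j)$ also enforce it, and $\lambda\cdot x\equiv0$. Lemma \ref{lem:Fstar} gives the formula for $V$. We now construct a self-generating decreasing curve through $v$.

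\medskip\noindent\emph{Step 1. For each $i$, some profile $\alpha^i$ is enforced with value $v$ by a transfer $s^i(y)d^i$, where $d^i\in\inte C_i$ and $\inf s^i>0$.}
Take $\alpha^i$ and $x$ from Lemma \ref{lem:slack} for $C_i$. For $k=1,2$, let $X_k(y_k)$ be the average of $x_k$ over the other player's signal under $\alpha^i$, and let $d^i_k=\E X_k$. Each $X_k$ has a constant strict sign, so $d^i\in\inte C_i$. Put
\[
s^i(y)=\frac{X_1(y_1)X_2(y_2)}{d^i_1d^i_2}>0 .
\]
The average of $s^i(y)d^i_k$ over the other player's signal is again $X_k(y_k)$. Incentives and values are thus unchanged.

\medskip\noindent\emph{Step 2. The curve and its ends.}
The lines $v+\R d^1$ and $v+\R d^2$ have negative slopes. For $\zeta>0$, choose a twice continuously differentiable $f:\R\to\R$ with $f'<0$ and $f(v_1)=v_2$, whose graph follows the first line to the left of $v_1-\zeta$ and the second line to the right of $v_1+\zeta$. Let $\Gamma$ be the graph of $f$ over $[v_1-3\zeta,v_1+3\zeta]$. Its points are strictly unranked and lie within $O(\zeta)$ of $v$. Fix $\zeta$ so small that $\Gamma\subseteq\inte\F$, and that $|r|\le\inf s^i$ whenever $v+rd^i\in\Gamma$.

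A point $w\in\Gamma$ with $w_1\le v_1-2\zeta$ has the form $v+rd^1$. There the players use $\alpha^1$ and continue with $w+\eps(s^1(y)+r)d^1$. This satisfies \eqref{eq:aps}. The continuation moves weakly to the right along the line, by $O(\eps)$, and so stays in $\Gamma$ for small $\eps$. Points with $w_1\ge v_1+2\zeta$ are treated in the same way with $\alpha^2$.

\medskip\noindent\emph{Step 3. The middle of the curve.}
For $w\in\Gamma$ with $|w_1-v_1|<2\zeta$, put
\[
\phi(g)=\frac{f(w_1+\eps g)-f(w_1)}{\eps}.
\]
Then $\phi(0)=0$, and $\phi'$ lies in a compact subset of $(-\infty,0)$ that does not depend on $w$ or $\eps$. As $\eps\to0$, we have $\phi(g)\to f'(w_1)g$, uniformly in $w$ and in bounded $g$. It suffices to find a function $g:Y\to\R$, bounded uniformly in $w$ and $\eps$, such that $(g,\phi(g))$ enforces some profile with value $w$. The continuation $w+\eps(g,\phi(g))$ then satisfies \eqref{eq:aps}, and lies in $\Gamma$ for small $\eps$.

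For a mixed profile $\alpha$, let $\psi_i:Y_i\to\R$ solve
\[
u_i(a_i,\alpha_j)+\E[\psi_i(y_i)\mid a_i]=w_i\qquad\text{for all }a_i .
\]
Using a fixed right inverse of the matrix $\pi_i$, we take $\psi_i$ to be continuous in $(\alpha,w)$. For each $y_2$, let $\chi(y_2)$ be the unique solution of
\[
\E\big[\phi(\psi_1(y_1)+\chi(y_2))\mid\alpha_1\big]=\psi_2(y_2),
\]
where the expectation is over $y_1$. This solution is continuous in $\alpha$ and uniformly bounded. Put $\Delta(\alpha)=\E[\chi(y_2)\mid\alpha_2]$. As $\eps\to0$, uniformly in $\alpha$ and $w$,
\[
\Delta(\alpha)\ \to\ \big(u_1(\alpha)-w_1\big)-\frac{u_2(\alpha)-w_2}{f'(w_1)} .
\]
Since $\Gamma$ is a compact subset of $\inte\F$, the limit takes both signs as $\alpha$ varies, with a margin that is uniform in $w$. The set of mixed profiles is connected, so for small $\eps$ there is $\alpha$ with $\Delta(\alpha)=0$.

For this $\alpha$, let $g(y)=\psi_1(y_1)+\chi(y_2)$. Averaged over the opponent's signal, the transfer $(g,\phi(g))$ gives player $i$ exactly $\psi_i(y_i)$. So it enforces $\alpha$ with value $w$. \qed

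\subsection{The Quadratic Model}\label{app:cspr}

We show that every admissible point $v$ of Appendix \ref{app:cs} is WRP for high $\delta$ without public randomization. We follow the three steps above.

For Step 1, let $u$ be the stage payoff and $t\ge0$ the payment of the rule behind \eqref{eq:S1} or \eqref{eq:S2}. Put $d^1=v-u$, so that $d^1_S>\E t$ and $d^1_R<0$. Let $s^1=1+(t(m)-\E t)/d^1_S$ if the Receiver complies, and let $s^1$ be a large constant otherwise. Then $\inf s^1>0$, and $s^1d^1$ enforces the rule with value $v$. For the partition behind \eqref{eq:Rn}, put $d^2=v+(r_n,\,r_n+b^2)$, so that $d^2_S<0$ and $d^2_R>b^2$. Let $s^2=1$ if the Receiver complies, and $s^2=1-b^2/d_R^2>0$ otherwise. A deviation costs him $b^2$, so $s^2d^2$ enforces the partition with value $v$.

Step 2 is unchanged, with $\F^\circ$ in place of $\F$.

For Step 3, take a rule and payment from \eqref{eq:rules}, with stage payoff $u$. Let $g=t(m)-\E t+w_S-u_S$ if the Receiver complies. Otherwise let $g$ be a constant large enough that $\phi(g)$ deters all deviations; it can be chosen independently of $w$, $\eps$, $\kappa$ and $c$. The Sender is truthful and has value $w_S$. The Receiver's value exceeds $w_R$ by
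\[
\Delta(\kappa,c)=u_R+\E\phi(g)-w_R .
\]
This is continuous in $(\kappa,c,w)$, and converges uniformly to $(u_R-w_R)-f'(w_S)(u_S-w_S)$ as $\eps\to0$. Since $\Gamma\subseteq\inte\F^\circ$, the limit takes both signs on $[0,1]\times[0,b]$, with a uniform margin. So $\Delta$ has a zero for small $\eps$. Choosing the lexicographically smallest zero makes the strategies measurable in $w$. This completes the proof of Proposition \ref{prop:cs}. \qed

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Abreu, D., D. Pearce, and E. Stacchetti. 1990. ``Toward a Theory of Discounted Repeated Games with Imperfect Monitoring.'' \emph{Econometrica} 58: 1041--1063.

Baliga, S., and R. Evans. 2000. ``Renegotiation in Repeated Games with Side-Payments.'' \emph{Games and Economic Behavior} 33: 159--176.

Bernheim, B. D., and D. Ray. 1989. ``Collective Dynamic Consistency in Repeated Games.'' \emph{Games and Economic Behavior} 1: 295--326.

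Crawford, V., and J. Sobel. 1982. ``Strategic Information Transmission.'' \emph{Econometrica} 50: 1431--1451.

Dessein, W. 2002. ``Authority and Communication in Organizations.'' \emph{Review of Economic Studies} 69: 811--838.

Dvoretzky, A., A. Wald, and J. Wolfowitz. 1951. ``Relations among Certain Ranges of Vector Measures.'' \emph{Pacific Journal of Mathematics} 1: 59--74.

Evans, R., and E. Maskin. 1989. ``Efficient Renegotiation-Proof Equilibria in Repeated Games.'' \emph{Games and Economic Behavior} 1: 361--369.

Farrell, J., and E. Maskin. 1989. ``Renegotiation in Repeated Games.'' \emph{Games and Economic Behavior} 1: 327--360.

Fudenberg, D., D. Kreps, and E. Maskin. 1990. ``Repeated Games with Long-Run and Short-Run Players.'' \emph{Review of Economic Studies} 57: 555--573.

Fudenberg, D., and D. Levine. 1994. ``Efficiency and Observability with Long-Run and Short-Run Players.'' \emph{Journal of Economic Theory} 62: 103--135.

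Fudenberg, D., D. Levine, and E. Maskin. 1994. ``The Folk Theorem with Imperfect Public Information.'' \emph{Econometrica} 62: 997--1039.

Fudenberg, D., D. Levine, and S. Takahashi. 2007. ``Perfect Public Equilibrium When Players Are Patient.'' \emph{Games and Economic Behavior} 61: 27--49.

Fudenberg, D., and E. Maskin. 1991. ``On the Dispensability of Public Randomization in Discounted Repeated Games.'' \emph{Journal of Economic Theory} 53: 428--438.

Goldl\"ucke, S., and S. Kranz. 2013. ``Renegotiation-Proof Relational Contracts.'' \emph{Games and Economic Behavior} 80: 157--178.

G\"unther, M., C. Kuzmics, and A. Salomon. 2019. ``A Note on Renegotiation in Repeated Games.'' \emph{Games and Economic Behavior} 114: 318--323.

H\"orner, J., T. Sugaya, S. Takahashi, and N. Vieille. 2011. ``Recursive Methods in Discounted Stochastic Games: An Algorithm for $\delta\to1$ and a Folk Theorem.'' \emph{Econometrica} 79: 1277--1318.

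Jain, A. 2026. ``Dynamic Cheap Talk without Feedback.'' arXiv:2604.26443.

Kivinen, S., and C. Kuzmics. 2025. ``Renegotiation-Proof Cheap Talk.'' arXiv:2502.08296.

Krishna, V., and J. Morgan. 2008. ``Contracting for Information under Imperfect Commitment.'' \emph{RAND Journal of Economics} 39: 905--925.

Kuvalekar, A., E. Lipnowski, and J. Ramos. 2022. ``Goodwill in Communication.'' \emph{Journal of Economic Theory} 203: 105467.

Margaria, C., and A. Smolin. 2018. ``Dynamic Communication with Biased Senders.'' \emph{Games and Economic Behavior} 110: 330--339.

Meng, D. 2021. ``On the Value of Repetition for Communication Games.'' \emph{Games and Economic Behavior} 127: 227--246.

Miller, D., and J. Watson. 2013. ``A Theory of Disagreement in Repeated Games with Bargaining.'' \emph{Econometrica} 81: 2303--2350.

Pearce, D. 1987. ``Renegotiation-Proof Equilibria: Collective Rationality and Intertemporal Cooperation.'' Cowles Foundation Discussion Paper 855.

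Renault, J., E. Solan, and N. Vieille. 2013. ``Dynamic Sender-Receiver Games.'' \emph{Journal of Economic Theory} 148: 502--534.

van Damme, E. 1989. ``Renegotiation-Proof Equilibria in Repeated Prisoners' Dilemma.'' \emph{Journal of Economic Theory} 47: 206--217.

\endgroup
\end{document}
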